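# Ill Posed Cauchy Problems for Hyperbolic Systems with a Smooth Flux

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

For a scalar conservation law, the entropy inequalities single out one bounded solution in any space dimension [12]. They fail to do so for the multidimensional Euler equations [6, 10], which have very few entropies. We show that they also fail for the Keyfitz–Kranzer systems, which have infinitely many, and we determine the analytic fluxes for which this happens. The Cauchy problem is
$$u_t+\sum_{\alpha=1}^m\big(f_\alpha(|u|)\,u\big)_{x_\alpha}=0,\qquad u(0,x)=\bar u(x),\tag{1.1}$$
with $u\in\mathbb R^n$, $n\ge2$, and $f\in C^\infty([0,\infty[\,;\mathbb R^m)$. We write $F(\rho)=\rho f(\rho)$.

An *entropy pair* consists of a convex function $\eta$ and a continuous map $q$, both $C^2$ off the origin, with $Dq_\alpha=D\eta\cdot D(f_\alpha(|u|)u)$. A bounded function $u$ is an *entropy solution* if
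$$\iint \big(\eta(u)\varphi_t+q(u)\cdot\nabla\varphi\big)\,dxdt+\int\eta(\bar u)\varphi(0,x)\,dx\ \ge\ 0$$
for all entropy pairs and all test functions $\varphi\ge0$. A weak solution is *renormalized* if its modulus is the Kruzhkov solution of
$$\rho_t+{\rm div}\,F(\rho)=0,\qquad \rho(0,x)=|\bar u(x)|.\tag{1.2}$$

Bressan [5] proved ill posedness in $L^\infty$ for one piecewise affine flux $F$ in two dimensions. His data converge strongly, while the solutions oscillate and their weak limit need not solve (1.1). He left open what happens for a smooth flux.

Later, renormalized solutions were shown to exist and to be unique when $|\bar u|\in L^\infty\cap BV_{loc}$ [1, 2], and the compactness conjecture of [5] was proved in [4]. The total variation of $u$ can blow up [9]. See also [7] and the survey [8].

Entropy solutions can be non-unique even in one dimension, if the datum jumps between opposite vectors [5]. To exclude this effect we assume:

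**(A)** The datum $\bar u$ takes values in a compact convex set which does not contain the origin.

**Theorem 1.** *Assume that $f'(\rho^*)$ and $f''(\rho^*)$ are linearly independent for some $\rho^*>0$. Let $B\subset\mathbb R^n$ be any open ball whose center has modulus $\rho^*$. Then there is a datum $\bar u$, taking only two values of the same modulus $\bar\rho$, for which (1.1) has a continuum of entropy solutions with values in $B$. Among them is a sequence $u_\nu$ such that:*

*(i) Each $|u_\nu|$ is continuous, and for $t\ge1$ it equals a constant smaller than $\bar\rho$.*

*(ii) No weak\* limit point of the sequence is a weak solution. In particular, no subsequence converges in $L^1_{loc}$.*

Thus the oscillations found in [5] occur for every smooth flux with a point of nonzero curvature, with one fixed datum, and arbitrarily close to a constant state. Some condition on the flux is necessary:

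**Theorem 2.** *If $f$ takes values in a straight line and (A) holds, then every entropy solution is renormalized and is determined by $\bar u$. For data with values in a fixed set as in (A), the dependence is continuous in $L^1_{loc}$.*

**Corollary.** *Let $f$ be real analytic on $]0,\infty[$. Then (1.1) is well posed for entropy solutions with data satisfying (A) if and only if $f$ takes values in a straight line. Otherwise, uniqueness and compactness fail in every neighborhood of every nonzero constant state.*

We recall the form of the entropies, due to Panov [13] and Frid (see [8]). In polar coordinates $u=\rho\omega$ one has $q_\omega=f\eta_\omega$ and $q_\rho=F'\eta_\rho$. Equality of the mixed derivatives gives $f'(\rho)(\rho\eta_{\rho\omega}-\eta_\omega)=0$. On an interval of radii where $f'\neq0$ on a dense set, this means
$$\eta=\eta_0(\rho)+H(u),\qquad q=q_0(\rho)+f(\rho)H(u),\qquad q_0'=\eta_0'F',\tag{1.3}$$
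with $H$ positively homogeneous of degree one. Conversely, (1.3) implies the compatibility condition for any $f$.

Theorem 2 is essentially one-dimensional theory, as developed by Panov [13]. We include the short argument.

**Proof of Theorem 2.** After a Galilean transformation and a rotation, $f=(g,0,\ldots,0)$. Freezing $x_2,\ldots,x_m$, we may take $m=1$. After a rotation of $u$, we have $\bar u_1\ge\delta>0$ and $|\bar u|\le C\bar u_1$. The function $(|u|-Cu_1)^+$ is a locally uniform limit of homogeneous entropies. Hence $|u|\le Cu_1$ at all times.

Let $U$ be the Lipschitz function with $U_x=u$, $U_t=-g(|u|)u$ and $U(0,0)=0$. Each curve $x_y(t)=\min\{x\,;\ U_1(t,x)=y\}$ is Lipschitz. The map $U_1(t,\cdot)$ sends $u_1dx$ to $dy$. So for a.e. $(t,y)$, at the point $(t,x_y(t))$ we have $u_1>0$, and $U$ is differentiable with the stated derivatives. At such a point $\dot x_y=g(|u|)$, hence $U$ is constant along almost every curve. It follows that $U=\mathcal W(U_1)$ for a Lipschitz map $\mathcal W$ determined by $\bar u$.

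The function $R=\int_0^{U_1}|\mathcal W'|$ satisfies $R_x=|u|$ and $R_t=-F(|u|)$. Thus $|u|$ is a weak solution of (1.2). The entropies $(|u|-k)^+$ show that it is the Kruzhkov solution. With bars denoting initial values,
$$u=\partial_x\big(\bar U\circ\bar R^{-1}\circ R\big),\tag{1.4}$$
and uniqueness follows. If the data converge, the moduli converge strongly by [12] and the solutions converge weakly by (1.4). Together these give strong convergence. ∎

For the Corollary, suppose first that $f$ is analytic with values in a line. If $f$ is constant, the solution is a translation. If not, (1.4) defines a renormalized solution which conserves every $H(u)$, and by (1.3) this is an entropy solution. When $f$ does not take values in a line, analyticity implies that Theorem 1 applies for a dense set of radii $\rho^*$.

The idea behind Theorem 1 is the following. If $|u|$ is allowed to decrease slightly, one can generate fine shears in the direction $f'(|u|)$. By curvature, this direction turns. The shears therefore mix the two phases of $u$, and the mixing accounts for the decrease of $|u|$.

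The use of subsolutions, and of a datum produced by the iteration itself, comes from De Lellis and Székelyhidi [10]. Mixing in finite time is taken from [5], and its time reversal from Depauw [11]. Cascades of shears with superexponential frequencies were used by Armstrong and Vicol [3].

## 2 - The counterexample

### 1. Subsolutions

The system is invariant under rotations of $u$, and it preserves planes through the origin. Moreover, if $\Pi:\mathbb R^m\to\mathbb R^2$ is linear and onto, an entropy solution $u$ for the flux $\Pi f$ yields the entropy solution $u(t,\Pi x)$ for $f$. We can thus assume that $m=n=2$, that $B$ is centered at $(\rho^*,0)$, and that $f'(\rho^*)=(1,0)$, $f''(\rho^*)=(0,-1)$.

Near $\rho^*$ the slope $s=f_2'/f_1'$ is a decreasing function of $\rho$. Call $\rho=v(s)$ its inverse and set $\gamma(s)=f(v(s))$. Then
$$v(0)=\rho^*,\qquad \dot v<0,\qquad \dot\gamma(s)=a(s)\,(1,s),\qquad a(s)\ne0.$$
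Fix $\ell\in\,]0,1/2]$ so small that these relations and $f_1'(v)>0$ hold on $[0,4\ell]$, and that $B$ contains the set $\{u_1\ge v(4\ell),\ |u|\le\rho^*\}$. Put $\sigma^0=v(3\ell)$, and fix $\kappa\in\,]0,1/4]$ with $\dot v/v\le-\kappa$.

For $0<\sigma<\rho$ define
$$\beta=\sqrt{\rho^2/\sigma^2-1},\qquad u^\pm=\sigma\,(1,\pm\beta),$$
so that $|u^\pm|=\rho$. For $|\vartheta|\le\beta$ set $\mu_\pm=\frac12(1\pm\vartheta/\beta)$ and
$$\hat\eta=\mu_+\eta(u^+)+\mu_-\eta(u^-),\qquad \hat q=\mu_+q(u^+)+\mu_-q(u^-).$$

A *subsolution* is a triple $(\rho,\sigma,\vartheta)$ of functions of $(t,x)$ such that:

- $\rho,\sigma$ are continuous and $v(4\ell)\le\sigma<\rho\le\rho^*$;
- $\vartheta$ is weak\* continuous in $t$ and $|\vartheta|\le\beta$;
- $\hat\eta_t+{\rm div}\,\hat q\le0$ for every entropy pair.

The functions $\hat\eta,\hat q$ are affine in $\vartheta$, with continuous coefficients. This has three consequences.

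First, the inequality holds with boundary terms at any two times. Hence subsolutions with matching end values can be joined.

Second, suppose that $\rho_i,\sigma_i$ converge uniformly, with $\sigma<\rho$ in the limit, and that $\vartheta_i$ converges weakly\*. Then the limit is a subsolution. Indeed, the linear entropies give $(\sigma_i\vartheta_i)_t+{\rm div}(\sigma_i\vartheta_if(\rho_i))=0$, so the weak\* convergence holds at every time.

Third, if $|\vartheta|=\beta$ a.e. in space-time and a.e. at the initial time, then $u=\sigma(1,\vartheta)$ is an entropy solution with modulus $\rho$ and values in $B$.

### 2. Frames

We shall use $s$, rather than $t$, as the evolution variable. A *flow* on a compact interval is a smooth function $z(s,y)$, $y\in\mathbb R^2$, such that $z-(y_2-sy_1)$ is bounded with all its derivatives and
$$J\doteq\nabla z\wedge\nabla z_s,\qquad \inf J>0.$$
Set $W=(-z_s,\ z-sz_s)$. Then $\det\nabla W=J$, and each $W(s,\cdot)$ is a bi-Lipschitz diffeomorphism of the plane. We call $y$ the *label* of the trajectory $s\mapsto W(s,y)$. The flow *generates* two functions of $(s,w)$, defined by
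$$\tau(s,W)=z_{ss}/a,\qquad \sigma(s,W)=\sigma^0/J.$$
One has $W_s=-\tau\dot\gamma$. The derivative along trajectories is therefore $D=\partial_s-\tau\dot\gamma\cdot\nabla_w$, and $D\log\sigma=\dot\gamma\cdot\nabla\tau$.

Let $\mathcal C$ be the space of bounded, uniformly continuous functions on $\mathbb R^2$, with the sup norm. A *frame* on $I=[t',t'']\subset[0,2\ell]$ is a pair $(\tau,\sigma)$ of uniformly continuous functions on $I\times\mathbb R^2$, together with a finite set $Z\subset\,]t',t''[$, such that:

**(F1)** On every compact interval not meeting $Z$, the pair is generated by a flow.

**(F2)** $\sup|D\tau-1|<1/2$, $\ \sup|D\log\sigma|<\kappa$, $\ \inf\sigma>v(4\ell)$, $\ \sup\sigma<v(2\ell)$.

**(F3)** $(\tau,\sigma)=(s,\sigma^0)$ for $s$ near $t'$ and near $t''$.

**(F4)** For every $s'\in I$, each $\psi\in\mathcal C$ is the value at $s'$ of a transported function on $[s',t'']$ bounded by $\|\psi\|$.

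Here a *transported function* is a bounded, weak\* continuous map $s\mapsto\vartheta(s,\cdot)\in\mathcal C$ which is constant along the trajectories of the flows in (F1).

The *flat frame* $(s,\sigma^0)$ is generated by $z=y_2-sy_1+z_0(s)$, where $\ddot z_0=sa$.

A *state* is a frame together with a transported function on $I$ such that $\inf(\beta-|\vartheta|)>0$, where $\beta$ is computed with $\rho=v(s)$. We return to physical variables through
$$(t,x)=X(s,w)\doteq\big(\tau,\ w+\tau\gamma(s)\big).$$

**Lemma 1.** *The map $X$ is a homeomorphism of $I\times\mathbb R^2$. In the variables $(t,x)$, every state is a subsolution.*

**Proof.** The equation $X(s,w)=(t,x)$ means that $w=x-t\gamma(s)$ and that $s$ is a zero of $G(s)=\tau(s,x-t\gamma(s))-t$. Off $Z$ we have $\dot G=D\tau+G\,D\log\sigma$, so $\dot G\ge1/4$ wherever $|G|\le1$. By (F3), a zero exists exactly when $t\in I$, and it is unique. It moves by at most $4\delta$ when $G$ is changed uniformly by $\delta\le1$. This proves the first claim. It also shows that $X^{-1}$ is stable under uniform perturbations of $\tau$.

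Off $Z$, the map $X$ is smooth, its Jacobian is $D\tau$, and $DX=D\tau\,(1,f(\rho))$. The images of the slices $s\in Z$ are continuous graphs, hence null sets.

Let $E(s,w)$ be bounded and weak\* continuous in $s$, with $DE$ bounded off $Z$. For a test function $\varphi$, put $\Phi=\varphi\circ X$. The integral $\int\sigma E\Phi\,dw$ is continuous in $s$. Since $\sigma\,dw=\sigma^0dy$, its derivative off $Z$ is $\int\sigma D(E\Phi)\,dw$. Integrating in $s$ and changing variables, we obtain
$$(\sigma E)_t+{\rm div}\big(\sigma Ef(\rho)\big)=\sigma\,DE/D\tau.\tag{2.1}$$
Taking $E=\vartheta$ gives the weak\* continuity in $t$.

Now take $E=r\doteq\rho/\sigma$. By (F2), $Dr<0$, and hence $D\beta<0$. The chain rule gives
$$\eta_0(\rho)_t+{\rm div}\,q_0(\rho)=\eta_0'(\rho)\,\sigma\,Dr/D\tau.\tag{2.2}$$
This is classical if $\eta_0'$ vanishes near the finite set $v(Z)$. The general case follows by dominated convergence.

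By (1.3), $\hat\eta=\eta_0(\rho)+\sigma E$ and $\hat q=q_0(\rho)+\sigma Ef(\rho)$, where $E=\sum_\pm\mu_\pm H(1,\pm\beta)$. This function is affine in $\vartheta$, so (2.1) applies to it. At a given point, consider the convex function $e(\xi)=\eta(\sigma,\sigma\xi)/\sigma$ and the slope $k=(e(\beta)-e(-\beta))/2\beta$. Adding (2.1) and (2.2), and using $D\vartheta=0$ and $r\,Dr=\beta\,D\beta$, we find
$$\hat\eta_t+{\rm div}\,\hat q=\frac{\sigma\,D\beta}{D\tau}\Big[\mu_+\big(e'(\beta)-k\big)+\mu_-\big(k-e'(-\beta)\big)\Big]\ \le\ 0.\qquad∎$$

### 3. An elementary shear

In steps 3–5 we modify a fixed flow $z$. All constants may depend on $z$. The parameter $\lambda$ is large, and $h=\lambda^{-1/2}$.

Consider an $s$-interval of length $h$, which we call a *slot*. Let $p(y)$ be a function whose gradient is bounded with all its derivatives. Assume that the first and second $y$-derivatives of $z-p$ are $O(h)$ in the slot.

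For $|d|\le\varepsilon/\lambda$ with $\varepsilon$ small, let $S$ be the time-one map of the vector field $d\cos(\lambda p)\nabla^\perp p$. It preserves area and it preserves $p$. Thus $S(y)$ is obtained by following $\nabla^\perp p$ for a time $d\cos(\lambda p(y))$, and
$$\begin{aligned}S(y)&=y+d\cos(\lambda p)\nabla^\perp p+O(d^2),\\ \nabla S&=\mathrm{Id}-\lambda d\sin(\lambda p)\,\nabla^\perp p\otimes\nabla p+O(d).\end{aligned}\tag{2.3}$$

**Lemma 2.** *There is a flow $\tilde z$ equal to $z(s,y)$ before the slot and to $z(s,S(y))$ after it, with the following properties. The functions $\tau,\sigma$ change only in the slot, and there by $O(\varepsilon h)$. At equal labels in the slot, $D\tau$ and $D\log\sigma$ change by $O(\varepsilon)$, and $W$ by $O(1/\lambda)$.*

**Proof.** Let $\chi(s)$ increase from $0$ to $1$ inside the slot, with $\chi^{(j)}=O(h^{-j})$. Put
$$\tilde z=z+\zeta,\qquad \zeta=\chi(s)\big(z(s,S(y))-z(s,y)\big).$$
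After the slot we have only relabeled the trajectories by an area preserving map, so $\tau,\sigma$ are unchanged.

Since $p\circ S=p$, we may replace $z$ by $z-p$ in the definition of $\zeta$. From (2.3) and $|d|\le\varepsilon h^2$ we obtain, in the slot and for $0\le j\le3$,
$$\partial_s^j\zeta=O(\varepsilon h^{3-j}),\qquad \nabla\partial_s^j\zeta=O(\varepsilon h^{1-j})\,\nabla p+O(\varepsilon h^{3-j}).$$
The first bound controls $W$, $\tau$ and $D\tau$. The second, together with $\nabla z\wedge\nabla p=O(h)$, gives
$$\begin{aligned}\tilde J-J&=\nabla z\wedge\nabla\zeta_s+\nabla\zeta\wedge\nabla z_s+\nabla\zeta\wedge\nabla\zeta_s=O(\varepsilon h),\\ \tilde J_s-J_s&=\nabla z\wedge\nabla\zeta_{ss}+\nabla\zeta\wedge\nabla z_{ss}+\nabla\zeta\wedge\nabla\zeta_{ss}=O(\varepsilon).\end{aligned}$$
Since $D\log\sigma=-J_s/J$, the lemma follows. ∎

The lemma can be applied independently in disjoint slots. We always use the labels of the original flow $z$. In these labels, a function carried by the new flow does not change between slots. Across a slot it passes from $\psi$ to $\psi\circ S^{-1}$.

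### 4. A comb

The gradient of one shear is close to the identity. We now add many shears to produce a large one. The result plays the role of the combs in [5].

Let $K=\lambda^{1/10}$, and expand $e^{iK\sin\xi}=\sum_jc_je^{ij\xi}$. The coefficients are real, and
$$|c_j|\le CK^{-1/3},\qquad \sum_{|j|>2K}|c_j|\le Ce^{-K/2}.\tag{2.4}$$
The first bound is van der Corput's lemma, with second and third derivatives. For the second, shifting the contour by $\pm i$ gives $|c_j|\le e^{K\sinh1-|j|}$.

Fix an interior time $s_*$ and an amplitude $A$ with $1\le A\lambda\le\lambda^{1/40}$. Write $z_*=z(s_*,\cdot)$ and $z_*'=z_s(s_*,\cdot)$. For $|j|\le2K$, apply Lemma 2 in the slot centered at $s_*+jh$, with
$$p_j=z_*+jh\,z_*',\qquad d_j=Ac_j.$$
This is allowed because $(Kh)^2\le h$, and by (2.4) we can take $\varepsilon=C\lambda^{-1/120}$. These slots form a *comb*, of total length $O(\lambda^{-2/5})$. Let $R$ be the composition of the corresponding maps $S_j$.

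**Lemma 3.** *With $V=\nabla^\perp z_*$ and $\Theta=\lambda z_*+K\sin(\lambda hz_*')$, one has*
$$R^{\pm1}(y)=y\pm A\cos\Theta(y)\,V(y)+O(1/\lambda),\qquad |\nabla R^{\pm1}|\le CA\lambda.$$

**Proof.** We treat $R$. For the inverse, one reverses the order and the signs. Let $y^j$ be the image of $y$ just before $S_j$ acts. Then $|y^j-y|=O(K/\lambda)$. Since $S_i$ preserves $p_i$, it changes $\lambda p_j$ by $O(Kh)$. Therefore
$$\lambda p_j(y^j)=\lambda p_j(y)+O(K^2h),\qquad \nabla p_j(y^j)=\nabla z_*(y)+O(Kh).$$
By (2.3), the total displacement is $\sum_jd_j\cos(\lambda p_j(y))V(y)+O(K^3h/\lambda)$. By (2.4), $\sum_jd_je^{i\lambda p_j}=Ae^{i\Theta}+O(Ae^{-K/2})$. This proves the first formula.

Next, $\nabla S_j(y^j)=\mathrm{Id}+a_jN+E_j$, where
$$a_j=-\lambda d_j\sin(\lambda p_j(y)),\qquad N=V(y)\otimes\nabla z_*(y),\qquad E_j=O(K^2h).$$
Since $N^2=0$, any product of factors $\mathrm{Id}+a_jN$ equals $\mathrm{Id}+(\sum a_j)N$ and has norm $O(K)$. In the expansion of $\nabla R$, the terms containing some $E_j$ thus add up to at most
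$$CK\sum_{i\ge1}(CK^4h)^i=O(K^5h)=O(1).$$
The remaining term is $\mathrm{Id}+(-A\lambda\sin\Theta+O(1))N$. ∎

### 5. A cascade of combs

Because $\inf J>0$, there are $\ell_0,c_0>0$ such that
$$|\nabla z(s,y)\wedge\nabla z(s',y)|\ge c_0|s-s'|\qquad\text{whenever }|s-s'|\le\ell_0.\tag{2.5}$$
This expresses the turning of the shear direction.

Fix two times with $0<|s_0-s_\infty|\le\ell_0$, in either order. Constants may now depend on them as well. Given a large $\lambda_0$, insert for each $k\ge1$ a comb with parameters
$$s_k=s_\infty+2^{-k}(s_0-s_\infty),\qquad \lambda_k=\lambda_{k-1}^{50/49},\qquad A_k=\frac{\Omega_k}{\lambda_{k-1}},\qquad \Omega_k=8^k\log\lambda_0.$$
For large $\lambda_0$ the combs are disjoint, and $1\le A_k\lambda_k=\Omega_k\lambda_k^{1/50}\le\lambda_k^{1/40}$.

As $\lambda_0\to\infty$, the following all tend to zero: the total length of the slots, the changes described in Lemma 2, and the distance between new and old trajectories starting at $s_0$. The changes of $\tau,\sigma$ in the $k$-th comb also tend to zero as $k\to\infty$. Hence the new functions $\tau,\sigma$ are uniformly continuous up to $s_\infty$.

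**Lemma 4.** *For $\lambda_0$ large, the following hold.*

*(a) Assign $\psi\in\mathcal C$ at $s_0$, or at a time strictly between $s_0$ and $s_\infty$, and carry it toward $s_\infty$ by the new flow. Then it has a weak\* limit at $s_\infty$, and this limit belongs to $\mathcal C$.*

*(b) Every $\phi\in\mathcal C$ is the limit of a function $\psi\in\mathcal C$ assigned at $s_0$, with $\|\psi\|\le\|\phi\|$.*

*(c) Fix $\phi,g\in\mathcal C$, and assign $\psi=\phi+g\cos(\lambda_0z(s_0,\cdot))$ at $s_0$. As $\lambda_0\to\infty$, its limit at $s_\infty$ tends to $\phi$ uniformly.*

**Proof.** Transport does not increase the sup norm. In (a) and (c) we may therefore assume that the given functions are Lipschitz, and that $\psi$ is assigned outside the combs, just before the comb $k_0$.

Let $R_k$ be the map produced by crossing the $k$-th comb toward $s_\infty$. Set $\psi_{k_0-1}=\psi$ and $\psi_k=\psi_{k-1}\circ R_k^{-1}$. With $L={\rm Lip}(\psi)/\lambda_0$, Lemma 3 gives
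$${\rm Lip}(\psi_k)\le L\lambda_k\prod_{j=1}^kC\Omega_j.$$
Since $\lambda_k$ grows doubly exponentially, for $\lambda_0$ large and $k\ge k_0$ it follows that
$$A_{k+1}{\rm Lip}(\psi_{k-1})\le L\,\lambda_k^{-1/50}\prod_{j=1}^{k+1}C\Omega_j\le L\delta_k,\qquad \delta_k\doteq2^{-k}(\log\lambda_0)^{-1/2}.\tag{2.6}$$

Define $\Psi_k(y,\xi)=\psi_{k-1}\big(y\mp A_k\cos\xi\;V_k(y)\big)$, with the sign given by Lemma 3 for $R_k^{-1}$. Let $\bar\psi_k(y)$ be its mean over $\xi$. Then $\psi_k(y)=\Psi_k(y,\Theta_k(y))+O(L\delta_k)$, and $\Psi_k$ has Lipschitz constant at most $2{\rm Lip}(\psi_{k-1})$ in $y$. Using (2.6) we get
$$\begin{aligned}\bar\psi_{k+1}(y)&=\frac1\pi\int_{-1}^1\psi_k\big(y+\varrho A_{k+1}V_{k+1}(y)\big)\frac{d\varrho}{\sqrt{1-\varrho^2}}\\ &=\frac1\pi\int_{-1}^1\Psi_k\big(y,\Xi(\varrho)\big)\frac{d\varrho}{\sqrt{1-\varrho^2}}+O(L\delta_k),\end{aligned}\tag{2.7}$$
where $\Xi(\varrho)=\Theta_k\big(y+\varrho A_{k+1}V_{k+1}(y)\big)$.

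We have $\nabla\Theta_k=\lambda_k\nabla z(s_k,\cdot)+O(\lambda_k^{3/5})$ and $\nabla^2\Theta_k=O(\lambda_k^{11/10})$. Hence, by (2.5),
$$|\Xi'|\ge c\,2^{-k}\Omega_{k+1}\ge c\,\delta_k^{-2},\qquad |\Xi''|\le1.$$
The function $\Psi_k(y,\cdot)-\bar\psi_k(y)$ is periodic with zero mean, so it has a primitive bounded by $C\|\psi\|$. In the last integral of (2.7), the range $1-|\varrho|\le\delta_k^2$ contributes $O(\|\psi\|\delta_k)$. On the remaining range we subtract the mean and integrate by parts, with an error of the same size. Thus
$$\|\bar\psi_{k+1}-\bar\psi_k\|\le C(\|\psi\|+L)\,\delta_k,\tag{2.8}$$
and $\bar\psi_k$ converges uniformly to an element of $\mathcal C$.

The first line of (2.7) shows that $\psi_k-\bar\psi_{k+1}\to0$ weakly\*, because the maps $y\mapsto y+\varrho A_{k+1}V_{k+1}(y)$ tend to the identity in $C^1$. This gives the limit along times between combs. The limit along all times exists as well: if $\vartheta$ is the carried function, then $s\mapsto\int\sigma\vartheta\varphi\,dw$ is Lipschitz for each $\varphi\in C^1_c$. This proves (a).

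In case (c), $L$ stays bounded as $\lambda_0\to\infty$. The same argument applies also to $k=0$, with $\Theta_0=\lambda_0z(s_0,\cdot)$, $\Psi_0=\phi+g\cos\xi$ and $\bar\psi_0=\phi$. Summing (2.8) over $k\ge0$ proves (c).

Finally, the displacements of the maps $R_k$ are summable. So the uniform limits $\Phi_k=\lim_{i\to\infty}R_i\circ\cdots\circ R_k$ exist, are uniformly continuous, and tend uniformly to the identity. For $\psi=\phi\circ\Phi_1$ one has $\psi_k=\phi\circ\Phi_{k+1}\to\phi$. This proves (b). ∎

### 6. Adding an oscillation

We regard states as functions of $(t,x)$. Let $\|\cdot\|_*$ be the norm of $L^2(I\times\mathbb R^2;\,e^{-|x|}dxdt)$.

**Lemma 5.** *There is $c_*>0$ with the following property. For every state there are states $(\tilde\rho,\tilde\sigma,\tilde\vartheta)$, depending on $\lambda_0$, such that as $\lambda_0\to\infty$:*

*(a) $\tilde\rho\to\rho$ and $\tilde\sigma\to\sigma$ uniformly, and the frames coincide except for $s$ in a set whose measure tends to zero;*

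*(b) $\tilde\vartheta(t')=\vartheta(t')$, and $\tilde\vartheta(t'')\to\vartheta(t'')$ in $\mathcal C$;*

*(c) $\tilde\vartheta\to\vartheta$ weakly\*, and $\liminf\|\tilde\vartheta-\vartheta\|_*\ge c_*\big\|\beta-|\vartheta|\big\|_*$.*

**Proof.** Let $8\delta=\inf(\beta-|\vartheta|)$. Choose finitely many disjoint compact intervals in $]t',t''[\,\setminus Z$, which we call *blocks*. We require that they carry at least half of $\|\beta-|\vartheta|\|_*^2$. We also take each block so short that (2.5) holds on it and $\beta$ varies by at most $\delta$ along its trajectories.

In each block insert two cascades, running from the center $s_0$ to the two endpoints. Add these endpoints to $Z$. For large $\lambda_0$, the new pair satisfies (F1)–(F3). It also satisfies (F4): one enters a block by Lemma 4(b), leaves it by Lemma 4(a), and uses the old property (F4) between blocks. The stability of $X^{-1}$ gives (a).

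In the labels of a block, $\vartheta$ is a function $\phi(y)\in\mathcal C$. Set
$$g(y)=\tfrac12\big(\beta(s_0,W(s_0,y))-|\phi(y)|\big)\ \ge\ 4\delta.$$
Define $\vartheta^\sharp$ in the block by carrying $\phi+g\cos(\lambda_0z(s_0,\cdot))$ from the center with the new flow. Outside the blocks put $\vartheta^\sharp=\vartheta$.

This function is transported, except for jumps at the endpoints of the blocks. By Lemma 4, the jumps belong to $\mathcal C$ and their norms tend to zero. Using (F4), we cancel each jump by adding a transported function to the right of it. We obtain a transported function $\tilde\vartheta=\vartheta^\sharp+o(1)$, uniformly, which satisfies (b).

Along the new trajectories in a block,
$$\tilde\beta-|\tilde\vartheta|\ge g-\delta-o(1)\ge3\delta-o(1).$$
Outside the blocks this difference is at least $8\delta-o(1)$. So we have a state.

Outside the slots, $X$ is unchanged. There, within a block, $\vartheta^\sharp$ is the composition of $\phi+g\cos(\lambda_0z(s_0,\cdot))$ with an area preserving map which tends uniformly to the identity. Since $\nabla z\neq0$, the weak\* convergence follows.

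The middle third of a block contains no slots. On it, $(\vartheta^\sharp-\vartheta)^2$ converges weakly\* to $g^2/2$. On the whole block, $\beta-|\vartheta|\le3g$. Finally, along each trajectory the density of $e^{-|x|}dxdt$ with respect to $ds\,dy$ varies by a bounded factor, which by (F2) does not depend on the state. This gives the lower bound in (c). ∎

### 7. Removing the gap

Put $\Gamma(t)=\int_0^t\gamma$ and $\beta^0=\sqrt{(v(2\ell)/\sigma^0)^2-1}$. If $\psi\in\mathcal C$ and $\|\psi\|<\beta^0$, the flat frame carries the state
$$\rho=v(t),\qquad \sigma=\sigma^0,\qquad \vartheta^0(t,x)=\psi(x-\Gamma(t)).\tag{2.9}$$

**Lemma 6.** *There are subsolutions $(\rho_\nu,\sigma_\nu,\vartheta_\nu)$ on $I$, with $|\vartheta_\nu|=\beta_\nu$ a.e., such that:*

*(a) $\rho_\nu\to v(t)$ and $\sigma_\nu\to\sigma^0$ uniformly, and $\vartheta_\nu\to\vartheta^0$ weakly\*;*

*(b) $\rho_\nu(t,\cdot)\equiv v(t)$ and $\sigma_\nu(t,\cdot)\equiv\sigma^0$ for $t=t',t''$, and for all $t$ outside a set of measure at most $1/\nu$;*

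*(c) $\vartheta_\nu(t')=\vartheta^0(t')$, and $\vartheta_\nu(t'')\to\vartheta^0(t'')$ in $\mathcal C$.*

**Proof.** Fix a large $\nu$ and put $\epsilon_i=2^{-i-1}/\nu$. Starting from (2.9), apply Lemma 5 repeatedly, obtaining states with functions $\vartheta^i$, $i\ge0$. At step $i$, take $\lambda_0$ so large that all the errors in Lemma 5(a),(b) are at most $\epsilon_i$, and
$$\|\vartheta^{i+1}-\vartheta^i\|_*\ge\tfrac{c_*}2\big\|\beta^i-|\vartheta^i|\big\|_*,\qquad \big|\langle\vartheta^{i+1}-\vartheta^i,\varphi\rangle_*\big|\le\epsilon_i.$$
Here $\beta^i$ is the function $\beta$ of the $i$-th state. The function $\varphi$ ranges over $\vartheta^0,\ldots,\vartheta^i$ and over the first $\nu$ terms of a fixed dense sequence in the Hilbert space. Then
$$\|\vartheta^{i+1}\|_*^2\ge\|\vartheta^i\|_*^2+\|\vartheta^{i+1}-\vartheta^i\|_*^2-2\epsilon_i.$$
The norms $\|\vartheta^i\|_*$ are bounded. Hence they converge, and $\|\beta^i-|\vartheta^i|\|_*\to0$. Moreover, for $j>i$,
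$$\|\vartheta^j-\vartheta^i\|_*^2\le\|\vartheta^j\|_*^2-\|\vartheta^i\|_*^2+2\sum_{k\ge i}\epsilon_k.$$
So $\vartheta^i$ converges strongly, while the other two components converge uniformly. By step 1, the limit is a subsolution, and it satisfies $|\vartheta|=\beta$ a.e.

Properties (a) and (c) follow from the choice of $\epsilon_i$. For (b), suppose that the slice $s=t$ is never modified. Then $\tau(t,\cdot)\equiv t$ in every frame, so $X$ maps this slice onto the plane at time $t$. ∎

### 8. Proof of Theorem 1

Call $t$ a *good time* for one of these subsolutions if the identities in Lemma 6(b) hold at $t$ and $|\vartheta(t,\cdot)|=\beta$ a.e. The other times form a set of measure at most $1/\nu$. At a good time, $\sigma(1,\vartheta)$ takes only two values, both of modulus $v(t)$.

Take $\psi(x)=\frac12\beta^0\sin x_1$. Since $f_1'>0$,
$${\rm div}\,f\big(\sigma^0\sqrt{1+\psi^2}\big)\not\equiv0\tag{2.10}$$
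as a distribution. This property persists under small uniform perturbations of $\psi$.

Apply Lemma 6 on $[0,\ell]$ and fix one subsolution with large index. Its final value is $\psi_1(x-\Gamma(\ell))$, where $\psi_1\in\mathcal C$ satisfies $\|\psi_1\|<\beta^0$ and (2.10). Choose a good time $t_0\in\,]0,\ell[$ and define
$$\bar u=\sigma^0\big(1,\vartheta(t_0,\cdot)\big),\qquad \bar\rho=v(t_0).$$

Next apply Lemma 6 on $[\ell,2\ell]$, with $\psi_1$ in place of $\psi$. For each large $\nu$, choose a good time $t_\nu\in\,]3\ell/2,2\ell[$. Join together the fixed subsolution on $[t_0,\ell]$, the $\nu$-th subsolution on $[\ell,t_\nu]$, and the translation with velocity $f(v(t_\nu))$ for $t\ge t_\nu$. The last piece is a subsolution by (1.3).

By step 1, $u_\nu=\sigma(1,\vartheta)$ is an entropy solution for $t\ge t_0$, with datum $\bar u$ and values in $B$. Its modulus is continuous, and equals $v(t_\nu)<\bar\rho$ for $t\ge t_\nu$. Since $t_\nu-t_0<1$, moving the origin of time to $t_0$ gives (i).

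For $\ell<t<3\ell/2$, in the unshifted time, $u_\nu$ converges weakly\* to
$$u=\sigma^0\big(1,\psi_1(x-\Gamma(t))\big).$$
For this function, the left hand side of the first equation in (1.1) is $\sigma^0\,{\rm div}f(|u|)$. By (2.10) it does not vanish. This proves (ii).

Finally, $\bar u(x-f(\bar\rho)t)$ is an entropy solution. One may follow it up to any time $T\ge0$ and then continue with a translate of one fixed $u_\nu$. The modulus first departs from $\bar\rho$ at a time which is $T$ plus a constant. Different values of $T$ therefore give different solutions. ∎

## 3 - Concluding remarks

**1.** In [5], a linearly degenerate field dissipates entropy along a single front, in a weak limit which solves the system for certain angles. The solutions constructed here have a continuous modulus, and lose a definite amount of it without any shock. Convexity of the entropies was used only on the ball $B$.

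**2.** Since $|\bar u|$ is constant, the uniqueness theorem of [1] applies, and the only renormalized solution is the translation. Theorem 1 shows that renormalization is a real additional condition in several dimensions. It does not follow from the entropy inequalities, even near a nonzero constant state. By Theorem 2, in one dimension it does.

**3.** Some cases are not covered. We do not decide whether every curved flux is also ill posed within the class of renormalized solutions, which is the class of the sequence in [5]. Smooth non-analytic fluxes with $f'\wedge f''\equiv0$, whose image is not contained in a line, fall outside both theorems. Finally, our datum is produced by the iteration and is only known to be measurable. We do not know whether the same non-uniqueness can start from BV data, as it does for the Euler equations [6].
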